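# Sums and maxima of stationary infinitely divisible processes: independence and extremal types

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every stationary infinitely divisible sequence, a Gaussian limit of the partial sums is independent of any limit of $M_n/b_n$, where $M_n$ is the partial maximum and $b_n\to\infty$. No mixing, moment or regular variation condition is needed. This follows from a criterion on the Lévy measure, which is also necessary for stable processes and, under a support condition, for processes whose jumps have constant sign. We then determine all limit laws of $M_n/b_n$ for stationary symmetric $\alpha$-stable sequences. They are exactly the laws of exchangeable random norms of the Poisson sequence $(\Gamma_j^{-1/\alpha})$, with one extra deterministic coordinate when $\alpha\ge1$. Each of them is the limit, along the full sequence, for some mixing process.

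## 1. Introduction

For a stationary sequence $X=(X_k)$ put
$$S_n=X_1+\dots+X_n,\qquad M_n=\max_{k\le n}X_k,\qquad M_n^*=\max_{k\le n}|X_k|.$$
We ask when $S_n$ and $M_n$ are asymptotically independent, and which limit laws can occur. We write ID for infinitely divisible and S$\alpha$S for symmetric $\alpha$-stable, with $0<\alpha<2$.

### 1.1 Previous results

**Sums and maxima.** Chow and Teugels [6] settled the i.i.d. case. Asymptotic independence under strong mixing is due to Anderson and Turkman [2] and Hsing [11]. Heavy-tailed joint limits under mixing and anticlustering conditions are in [15, 18]. Gaussian sequences are treated in [7, 9, 19], and Shi [24] gives a general criterion that requires control of the binomial moments of the number of exceedances.

When the extremes are heavy-tailed and themselves have long memory, the best result I know is that of Bai and Tang [3]. It concerns the following model. Take a recurrent renewal process with gap $\Delta$ and renewal sequence $(u_k)$. Let $\mu$ be its stationary $\sigma$-finite law on $\{0,1\}^{\mathbb Z}$, so that $\mu(\omega_s=\omega_t=1)=u_{|s-t|}$. Then
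$$w_n:=\mu\Big(\max_{1\le t\le n}\omega_t=1\Big)=\sum_{k=0}^{n-1}P(\Delta>k),\qquad \sum_{k=0}^nP(\Delta>k)\,u_{n-k}=1. \tag{1}$$
The model is
$$X_k=\int\omega_k\,\Lambda(d\omega),\tag{2}$$
where $\Lambda$ is an ID random measure without Gaussian part, with control measure $\mu$ and local Lévy measure $\rho$. The tail $P(\Delta>k)$ is regularly varying with index in $(-1,0)$. For symmetric regularly varying $\rho$, and under further regularity conditions, they prove asymptotic independence when the variance is finite. For tail index below 2 they identify a dependent joint limit.

**Limit laws of maxima.** Samorodnitsky [21] proved a Fréchet limit for stationary S$\alpha$S processes under conditions that make a single Poisson jump determine the maximum. For the other cases he wrote that "a complete limit theory in such cases is unavailable at the moment" [21, Remark 4.4]. Limits were later found for particular families [16, 20, 23], including the non-Fréchet laws of Samorodnitsky and Wang. I know of no earlier description of all possible limits.

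### 1.2 New results

Two tight sequences are *asymptotically independent* if every subsequential joint limit has independent components.

**Theorem A.** Let $X$ be any stationary ID sequence, and let $\nu_n$ be the Lévy measure of $(X_1,\dots,X_n)$. Suppose that $b_n\to\infty$ and that $\bar M_n=M_n/b_n$ and $\bar S_n=(S_n-c_n)/a_n$ are tight.

**(a)** $\bar S_n$ and $\bar M_n$ are asymptotically independent if
$$\nu_n\Big\{x:\ \Big|\sum_kx_k\Big|>\varepsilon a_n,\ \ \max_kx_k>\varepsilon b_n\Big\}\to0\qquad\text{for every }\varepsilon>0.\tag{J}$$

**(b)** Condition (J) holds whenever $\bar S_n$ is asymptotically normal. Suppose moreover that the normalized partial sum process converges in $D[0,1]$ to a Gaussian process, and that $B\mapsto b_n^{-1}\max_{k\in nB}X_k$ converges as a random sup measure on $[0,1]$. Then they converge jointly, and the limits are independent.

**(c)** Condition (J) is also necessary for asymptotic independence in each of these cases:

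1. $X$ is $\alpha$-stable.
2. Each $\nu_n$ is concentrated on $[0,\infty)^n\cup(-\infty,0]^n$, and $\liminf_nP(\bar M_n\le\varepsilon)>0$ for every $\varepsilon>0$.

Given the known marginal limits, (b) contains [3, Theorem 3.1]. Case 2 of (c) includes the model of [3]. The method also handles centered maxima and light tails (Corollary 3.1).

To describe the limit laws, call a function $z\mapsto\|z\|\in[0,\infty)$ on finitely supported nonnegative sequences $z=(z_0,z_1,\dots)$ a *gauge* if it is positively homogeneous, subadditive and nondecreasing in each coordinate. Extend it to all nonnegative sequences by taking the supremum over truncations. Write $e_j$ for the unit vectors. A random gauge is *admissible* if:

- $\sup_j\|e_j\|$ is bounded by a constant;
- its law is invariant under finite permutations of the coordinates $1,2,\dots$;
- for disjoint finite $A,B\subset\{1,2,\dots\}$, its restrictions to the coordinates $\{0\}\cup A$ and $\{0\}\cup B$ are independent.

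Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit Poisson process. Put $Z_j=\Gamma_j^{-1/\alpha}$ and $\chi=\mathbf 1_{\{\alpha\ge1\}}$. "Mixing" below is meant in the sense of ergodic theory.

**Theorem B (extremal types).** For a probability law $G$ on $\mathbb R$, the following are equivalent.

**(i)** $M_n/b_n\Rightarrow G$ along a subsequence, for some stationary S$\alpha$S sequence and some $b_n\to\infty$.

**(ii)** $M_n/b_n\Rightarrow G$ along the full sequence, for some mixing stationary S$\alpha$S sequence and some $b_n\to\infty$.

**(iii)** $G$ is the law of $\|(\chi,Z_1,Z_2,\dots)\|$ for an admissible random gauge independent of $(Z_j)$.

The same equivalence holds with $M_n^*$ in place of $M_n$.

**Theorem C (joint limits).** Let $X$ be stationary S$\alpha$S and $b_n\to\infty$. Suppose $(S_n/a_n,M_n/b_n)\Rightarrow(S,M)$ along a subsequence. Then
$$(S,M)\overset d=\Big(\sum_j\zeta_jZ_j,\ \|(\chi,Z_1,Z_2,\dots)\|\Big).$$
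Here the gauge is admissible, the $\zeta_j$ are bounded, symmetric and i.i.d., and $(\|\cdot\|,(\zeta_j))$ is independent of $(Z_j)$. The last two admissibility conditions hold jointly, with $\zeta_j$ attached to coordinate $j$.

If also $n=o(b_n^{\alpha(r+1)})$ for an integer $r\ge1$, then $\|e_0\|=0$ and $\|z\|=\max_{|A|\le r}\|z\mathbf 1_A\|$. All of this also holds for $M_n^*$.

The case $r=1$ gives the Fréchet laws, as in [21]. Theorem B shows that each of the following is a limit for the maxima of a mixing stable process.

| Gauge | Limit |
|---|---|
| $\max_{j\ge1}z_j$ | the Fréchet variable $Z_1$ |
| sum of the $r$ largest $z_j$, $j\ge1$ | $Z_1+\dots+Z_r$ |
| $(\sum_{j\ge1}z_j^p)^{1/p}$, with $p\ge1$ and $p>\alpha$ | $p$-th root of a positive $\alpha/p$-stable variable |
| heaviest chain, with weight $z_j$ at the $j$-th of i.i.d. uniform points in a square | the last-passage limit of Hambly and Martin [8] |
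| $z_0+\max_{j\ge1}z_j$, with $\alpha\ge1$ | $1+Z_1$ |

The last law cannot occur when $\alpha<1$. In that range every limit is at most a constant times $\sum_jZ_j$, so it has $0$ in its support.

**Scope.** Theorem B concerns normalization by scaling, without centering. The processes constructed for (ii) have $b_n=n^{o(1)}$; by Theorem C this is forced for laws such as $1+Z_1$. I do not determine which gauges occur at a prescribed polynomial rate, or which pairs $(\|\cdot\|,\zeta)$ occur in Theorem C.

### 1.3 Standard tools

Let $\tau(a)=\max(-1,\min(a,1))$. Write $\operatorname{Cov}(F,H)=E[FH]-EF\,EH$, also for complex variables. For a Poisson process $N$ with mean measure $\nu$, put $D_zF=F(N+\delta_z)-F(N)$. We use three results from [17]:

- *Mecke's formula:* $E\int H(z,N)\,N(dz)=\int EH(z,N+\delta_z)\,\nu(dz)$ for $H\ge0$.
- *The Poincaré inequality:* $\operatorname{Var}F\le E\int(D_zF)^2\,\nu(dz)$ for $F\in L^2$.
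- *Harris's inequality:* bounded decreasing functions of $N$ are nonnegatively correlated.

For a tight sequence of ID laws on $\mathbb R$, the Gaussian variances and the integrals $\int\tau^2d\nu$ are bounded, and the Lévy measures have uniformly small tails. If the laws converge to a normal law, then $\nu(|s|>\delta)\to0$ for every $\delta>0$ [12, Chapter 15].

We also use the series representation [22, Chapter 3]. With a suitable fixed normalization, the integrals of functions $f$ against an S$\alpha$S random measure whose control measure has finite mass $w$ are jointly distributed as $w^{1/\alpha}\sum_j\varepsilon_jZ_jf(T_j)$. Here the $\varepsilon_j$ are independent signs and the $T_j$ are independent samples from the normalized control measure.

## 2. An inequality for ID vectors

Let $(Y,S)$ be ID in $\mathbb R^d\times\mathbb R$. Denote its Gaussian part by $(G_1,\dots,G_d,G_S)$, its Lévy measure by $\nu(dx,ds)$, and its Poisson process of jumps by $N$. Put
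$$y_k=\tau(x_k^+),\qquad m=\max_kx_k^+,\qquad U_k=\int y_k\,d(N-\nu),\qquad W=E\max_kU_k,$$
$$\sigma^2=\max_k\int\tau(x_k)^2d\nu,\qquad \kappa=\max_k\Big(|\operatorname{Cov}(G_k,G_S)|+\int|\tau(x_k)\tau(s)|\,d\nu\Big).$$

**Proposition 2.1.** Let $B_1,\dots,B_r$ be nonempty index sets, and let $g:\mathbb R^r\to\mathbb C$ satisfy $|g(a)-g(b)|\le\sum_i|\tau(a_i-b_i)|$. Put $f(Y)=g(\max_{B_1}Y,\dots,\max_{B_r}Y)$. For every $\delta>0$,
$$|\operatorname{Cov}(f(Y),e^{iS})|\le2r\Big(3\kappa+\delta W+\int_{|s|>\delta}\tau(m)\,|\tau(s)|\,d\nu\Big).\tag{3}$$

*Proof.* Put $c=(\operatorname{Cov}(G_k,G_S))_k$. For smooth bounded $f$ with bounded derivatives, the covariance identity of Houdré, Pérez-Abreu and Surgailis [10] reads
$$\operatorname{Cov}(f(Y),e^{iS})=\int_0^1E\Big[e^{iS^t}\Big(i\,\partial_cf(Y)+\int\big(f(Y+x)-f(Y)\big)(e^{is}-1)\,d\nu\Big)\Big]dt.$$
Here $S^t$ is a copy of $S$ sharing a fraction $t$ of the Lévy–Itô decomposition with $Y$. Apply this to mollifications of our $f$, for which $|\partial_cf|\le r\kappa$. Dominated convergence gives
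$$|\operatorname{Cov}(f(Y),e^{iS})|\le r\kappa+2\int E|f(Y+x)-f(Y)|\,|\tau(s)|\,d\nu.\tag{4}$$

Fix $B=B_i$, and let $k(Y)$ be the first maximizer of $Y$ in $B$. Then
$$x_{k(Y)}\le\max_B(Y+x)-\max_BY\le x_{k(Y+x)}.$$
So the absolute value of this increment, truncated at 1, is at most $|\tau(x_{k(Y)})|+y_{k(Y+x)}$. The first term contributes at most $\kappa$ to the integral in (4). By Mecke's formula, the second contributes
$$E\int y_{k(Y)}|\tau(s)|\,dN\le\int_{|s|>\delta}\tau(m)|\tau(s)|\,d\nu+\kappa+E\max_k\int y_k\,\eta\,d(N-\nu),$$
where $\eta=|\tau(s)|\mathbf 1_{\{|s|\le\delta\}}$ takes values in $[0,\delta]$.

The last expectation is a convex function of $\eta$, continuous in the uniform norm. At $\eta=\delta\mathbf 1_A$ it is at most $\delta W$, by Jensen's inequality conditionally on $N|_A$. Every measurable $\eta$ with values in $[0,\delta]$ is a uniform limit of convex combinations of such functions. So the expectation is at most $\delta W$. Summing over $i$ proves (3). ∎

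We next bound $W$ using only a quantile of the maximum. The Lévy–Itô decomposition gives
$$Y_k=R_k+U_k+\int(x_k-1)^+dN,\tag{5}$$
where $R_k$ is the sum of a constant, $G_k$, and the compensated jumps with $x_k<0$.

**Lemma 2.2.**

(a) Always $W\le\log d+2\sigma\sqrt{\log d}$.

(b) Let $L\ge0$. Suppose that $\sigma\le1$, that $P(R_k\ge-1)\ge\frac12$ for all $k$, and that $P(\max_kY_k>L)\le\frac14$. Then $W\le2L+5$.

*Proof.* (a) For $0<\lambda\le1$ we have $Ee^{\lambda U_k}\le e^{\lambda^2\sigma^2}$. Hence $W\le\lambda^{-1}\log d+\lambda\sigma^2$. Optimize over $\lambda$.

(b) Let $U=\max_kU_k$, and let $E_k$ be the event that $k$ is the first index with $U_k>L+1$. Condition on the points with $x_k>0$. They determine $U_k$ and are independent of $R_k$. Both $\mathbf 1_{E_k}$ and $P(R_k\ge-1\mid N)$ are decreasing functions of the remaining points. (Defining the compensated integrals as upper limits along a fixed exhaustion by sets of finite measure makes this true everywhere.)

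Harris's inequality therefore gives $P(E_k,\,R_k\ge-1)\ge\frac12P(E_k)$. On this event $Y_k>L$, by (5). Summing over $k$ gives $P(U>L+1)\le\frac12$, so
$$W\le L+1+\sqrt{\operatorname{Var}U}.\tag{6}$$

We claim that $\operatorname{Var}U\le\sigma^2+2W$. This is a Poisson form of a known bound for empirical processes (see [14]). By $L^2$ approximation we may assume that $\nu$ is finite. Let $k^*$ be the first maximizer of $(U_k)$. Then
$$0\le y_{k^*(N)}(z)\le D_zU\le y_{k^*(N+\delta_z)}(z)\le1.$$
By Mecke's formula,
$$E\int(D_zU-y_{k^*})\,d\nu\le E\int y_{k^*}\,d(N-\nu)=W.$$
Since $(D_zU)^2\le y_{k^*}^2+2(D_zU-y_{k^*})$, the Poincaré inequality proves the claim. Insert it in (6) and use $\sqrt a\le1+a/4$. ∎

## 3. Proof of Theorem A

**Parts (a) and (b).** Apply Section 2 to $Y=(X_1,\dots,X_n)/b_n$ and $S=\theta\bar S_n$, with $\theta$ fixed. By stationarity and $b_n\to\infty$, we have $\sigma\to0$ and $\operatorname{Var}G_k\to0$. By (5), $R_k\to0$ in probability, uniformly in $k$. Lemma 2.2(b) and the tightness of $\bar M_n$ now give $W=O(1)$.

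Tightness of $S$ bounds $\operatorname{Var}G_S+\int\tau(s)^2d\nu$. Hence $\kappa\to0$ by Cauchy–Schwarz. For $\delta\le1$, the last integral in (3) is at most
$$C\varepsilon\delta^{-2}+\nu(|s|>\delta,\ m>\varepsilon).$$
Let $n\to\infty$ using (J), then $\varepsilon\to0$, then $\delta\to0$. The covariance in (3) tends to 0. Taking $g$ to be a constant multiple of a complex exponential proves (a).

If $S$ is asymptotically normal, then $\nu(|s|>\delta)\to0$, which gives (J). The same argument applies when $S$ is any linear combination of values of the normalized partial sum process at continuity times of its limit, and the $B_i$ are any nonempty windows. So these finite-dimensional vectors are asymptotically independent.

The pair in (b) is tight. Its values at continuity times and continuity intervals determine its limit law [3, Section 4.1]. This proves (b).

For (c), take $S=\bar S_n$ and assume asymptotic independence.

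**Part (c), case 1.** Put $\lambda_n=\nu(|s|>1,\,m>1)$, a bounded sequence. By homogeneity of $\nu$, (J) is equivalent to $\lambda_n\to0$. Also $A=\{|s|>2u,\,m>2u\}$ has measure $(2u)^{-\alpha}\lambda_n$.

Let $(Y',S')$ be $(Y,S)$ with the jumps in $A$ removed. It is independent of $N|_A$, and its law is at most $e^{\nu(A)}$ times that of $(Y,S)$. Suppose that $A$ contains exactly one jump $(x,s)$, that $|S'|\le u$, and that $Y'_k\ge-u$ at the first maximizer $k$ of $x$. Then $|S|>u$ and $\bar M_n>u$. Hence, for large $u$ and all $n$,
$$P(|S|>u,\bar M_n>u)\ge\nu(A)\big(e^{-\nu(A)}-P(|S|>u)-P(Y_1<-u)\big)\ge\tfrac12(2u)^{-\alpha}\lambda_n.$$
By asymptotic independence, the upper limit of the left side is at most
$$\sup_nP(|S|>u/2)\,\sup_nP(\bar M_n>u/2).$$
A tight family of $\alpha$-stable laws has tails uniformly $O(u^{-\alpha})$, so this product is $o(u^{-\alpha})$. Letting $u\to\infty$ gives $\lambda_n\to0$.

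**Part (c), case 2.** Let $N^+$ consist of the jumps with $x\ge0$. Write $S=S^++S^0$, where $S^+$ is the compensated sum over $N^+$. The two terms are independent, ID and tight.

Suppose (J) fails. Then for some $\varepsilon>0$ and along a subsequence, $A=\{s>\varepsilon,\,m>\varepsilon\}$ satisfies $\nu(A)\to\lambda\in(0,\infty)$. Let $F=g(\bar M_n)$, where $g$ is Lipschitz and nonincreasing, equal to 1 on $(-\infty,\varepsilon/4]$ and to 0 on $[\varepsilon/2,\infty)$. By assumption $\liminf EF>0$.

Given $N^+$, the vector $(Y,S^0)$ is ID and its jumps have $m=0$. So (3) bounds the conditional covariance of $F$ and $e^{i\theta S^0}$ by $C\kappa\to0$. Therefore
$$\operatorname{Cov}(F,e^{i\theta S})=Ee^{i\theta S^0}\,\operatorname{Cov}(F,e^{i\theta S^+})+o(1).$$
The left side tends to 0. Since $S^0$ is tight and ID, $|Ee^{i\theta S^0}|$ is bounded away from 0. So $F$ and $S^+$ are asymptotically independent.

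Let $F'$ and $S'$ be $F$ and $S^+$ with the jumps in $A$ removed. Mecke's formula gives
$$P(N(A)\ge1,\ F\ne0)\le\nu(A)\,P(Y_1<-\varepsilon/2)\to0.$$
Hence $F=F'\mathbf 1_{\{N(A)=0\}}+o(1)$ in $L^1$. As a function of the positive jumps, $F'$ is decreasing. The variable $S'$ is increasing in them and depends on nothing else. So Harris's inequality gives
$$E[F\arctan S^+]\le EF\cdot E\arctan S'+o(1).$$
On the other hand,
$$E\arctan S^+-E\arctan S'\ge(1-e^{-\nu(A)})\,E[\arctan(S'+\varepsilon)-\arctan S'].$$
This is bounded away from 0, because $S'$ is tight. Thus $\operatorname{Cov}(F,\arctan S^+)$ does not tend to 0, a contradiction. ∎

For centered maxima, asymptotic normality of the sum is not enough: Gaussian sequences with correlations of order $1/\log n$ are counterexamples [9, 19]. Inequality (3) still applies, however. The next result covers Gumbel-type tails such as those in [5], and does not require knowing the limit of the maximum.

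**Corollary 3.1.** In model (2), assume only that $\int(a^2+|a|^3)\,\rho(da)<\infty$. Let $d_n\in\mathbb R$ and $b_n\ge n^{-o(1)}$ make $(M_n-d_n)/b_n$ tight. Then this sequence is asymptotically independent of $\sqrt{w_n}\,(S_n-ES_n)/n$.

*Proof.* Summing the second identity in (1) up to $2n$ gives $\sum_{k\le n}u_k\le3n/w_n$. With $\ell=\sum_{k=1}^n\omega_k$, the renewal property then gives, for $k\le n$,
$$\int\omega_k\ell\,d\mu\le Cn/w_n,\qquad\int\ell^3d\mu\le Cn^3/w_n^2.$$
Take $Y_k=(X_k-d_n)/b_n$ and $S=\theta\sqrt{w_n}(S_n-ES_n)/n$. Then $S$ has bounded variance, and
$$\kappa\le Cw_n^{-1/2}/b_n,\qquad \sigma\le C/b_n,\qquad \int|s|^3d\nu\le Cw_n^{-1/2}.$$
By Lemma 2.2(a), the right side of (3) with $\delta=w_n^{-1/6}$ is $O\big(w_n^{-1/6}(1+b_n^{-1})\log n\big)$. This tends to 0, since $w_n$ is regularly varying with positive index. ∎

## 4. Proof of Theorem C

We need a standard type of sub-Gaussian estimate.

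**Lemma 4.1.** Let $h_j$ be independent symmetric random vectors in $[-1,1]^d$ with $Eh_{j,k}^2\le p<1$. For $a\in\ell^2$,
$$E\max_k\Big|\sum_ja_jh_{j,k}\Big|\le3\,|a|_2\sqrt{\frac{\log2d}{\log(1/p)}}.$$

*Proof.* Put $L=\log(1/p)$. If $|\lambda|\le L/2$, then $Ee^{\lambda h_{j,k}}\le1+p\lambda^2e^{|\lambda|}/2\le e^{2\lambda^2/L}$. Otherwise $Ee^{\lambda h_{j,k}}\le e^{|\lambda|}\le e^{2\lambda^2/L}$. So the expected maximum is at most $\lambda^{-1}\log2d+2\lambda|a|_2^2/L$ for every $\lambda>0$. Optimize over $\lambda$. ∎

The proof uses exchangeability as a compactness device, in the spirit of Aldous [1]. Put $Y=(X_1,\dots,X_n)/b_n$. For $M_n^*$, replace $Y$ by $(Y,-Y)$ throughout.

**Step 1: the series.** We may write
$$V:=(Y,S_n/a_n)=\sum_jZ_j\,(h_j,\zeta_j),$$
where the $(h_j,\zeta_j)$ are i.i.d., symmetric, independent of $(Z_j)$, and of constant sup norm $K_n$. Their law depends on $n$.

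By symmetry, $|V|_\infty$ is tight. Changing the sign of the first term gives a copy $V'$ of $V$ with $|V-V'|_\infty=2Z_1K_n$. Hence $K_n\le K$ for a constant $K$. Comparing scale parameters gives
$$E|h_{1,k}|^\alpha=Cb_n^{-\alpha}\quad\text{for every }k.\tag{7}$$
In particular, $\max_kE|h_{1,k}|\to0$.

**Step 2: averaging over the small jumps.** Let $(h'_j)$ be an independent copy of $(h_j)$, and let $E'$ integrate over it. For $J\ge0$ define
$$\Phi_{n,J}(z)=E'\max_k\Big(z_0\sum_{j>J}j^{-1/\alpha}h'_{j,k}+\sum_{j\ge1}z_jh_{j,k}\Big).$$
This function is positively homogeneous and subadditive. By Jensen's inequality it is nondecreasing in $z_0$ and nonincreasing in $J$.

Put $Z^L=(1,Z_1,\dots,Z_L,0,\dots)$. We claim that for $L\le J$,
$$E\Big[\Big|\max_k\Big(Y_k-\sum_{L<j\le J}Z_jh_{j,k}\Big)-\Phi_{n,J}(Z^L)\Big|\wedge1\Big]\le\delta_J,\tag{8}$$
where $\delta_J\to0$ does not depend on $n$ or $L$.

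Indeed, replacing $Z_j$ by $j^{-1/\alpha}$ for $j>J$ changes the maximum by at most $K\sum_{j>J}|Z_j-j^{-1/\alpha}|$. This series converges a.s., since its terms are $O(j^{-1/\alpha-1/2}\sqrt{\log j})$ and $\alpha<2$. After the replacement, the conditional mean of the maximum given $(Z_j,h_j)_{j\le L}$ is $\Phi_{n,J}(Z^L)$. By the Efron–Stein inequality, its conditional variance is at most $2K^2\sum_{j>J}j^{-2/\alpha}$. This proves (8).

The same two estimates with $J=0$ show that $\max_kY_k-\Phi_{n,0}(e_0)$ is tight. So the constants $\Phi_{n,0}(e_0)$ are bounded. Consequently all the $\Phi_{n,J}$ are Lipschitz in the $\ell^1$ norm, with one deterministic constant.

**Step 3: the limit gauge.** Let $k^*$ be the first maximizer of $Y$, and put $\pi_j=h_{j,k^*}^+\in[0,K]$. Pass to a further subsequence along which
$$\big((\Phi_{n,J})_J,\ (\zeta_j)_j,\ (Z_j)_j,\ (\pi_j)_j,\ S_n/a_n,\ \max_kY_k\big)$$
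converges in law. For the functions we use pointwise convergence, which is compact and metrizable under the uniform Lipschitz bound. Denote the limit by $((\Phi_J),(\zeta_j),(Z_j),(\pi_j),S,M)$.

The restriction of $\Phi_{n,J}$ to the coordinates $\{0\}\cup A$ depends only on $(h_j)_{j\in A}$. So exchangeability, independence on disjoint sets, and independence from $(Z_j)$ hold jointly for $((\Phi_{n,J})_J,\zeta)$. They pass to the limit.

Each $\Phi_J$ is monotone. To see this, let $j\ge1$, $z_j=0$ and $t\ge0$. The first maximizer in the definition of $\Phi_{n,J}(z)$ is independent of $h_j$. Hence
$$E\big(\Phi_{n,J}(z)-\Phi_{n,J}(z+te_j)\big)^+\le t\max_kE|h_{1,k}|\to0.$$
Almost surely, then, the convex function $t\mapsto\Phi_J(z+te_j)$ on $[0,\infty)$ is minimal at $0$. This holds first for rational $z$ and then, by continuity, for all $z$. So the function is nondecreasing.

The $\Phi_J$ are therefore gauges, and their decreasing limit $\|\cdot\|$ is an admissible gauge.

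**Step 4: identification.** Taking $L=J$ in (8) shows that $\Phi_J(Z^J)\to M$ in probability. Since $\|Z^L\|\le\Phi_J(Z^J)$ for $L\le J$, we get $\sup_L\|Z^L\|\le M$.

Before the limit in $n$ we have
$$\sum_{j\le J}Z_j\pi_j\le\max_{A\subset\{1,\dots,J\}}\Phi_{n,J}\Big(\sum_{j\in A}Z_je_j\Big).$$
In the limit, monotonicity bounds the right side by $\Phi_J(Z^J)$. Hence $\sum_jZ_j\pi_j\le M<\infty$ a.s.

Evaluating the maximum in (8) at $k^*$ and letting $n\to\infty$ gives
$$E\Big[\Big(M-\sum_{L<j\le J}Z_j\pi_j-\Phi_J(Z^L)\Big)^+\wedge1\Big]\le\delta_J.$$
Letting $J\to\infty$ gives $M\le\|Z^L\|+\sum_{j>L}Z_j\pi_j$. Letting $L\to\infty$ gives $M=\|(1,Z_1,Z_2,\dots)\|$.

If $\alpha<1$, then $\Phi_J(e_0)\le K\sum_{j>J}j^{-1/\alpha}\to0$. So $\|e_0\|=0$, and coordinate 0 may be set to $\chi=0$.

Finally, $\sum_{j>J}Z_j\zeta_j$ has conditional variance at most $K^2\sum_{j>J}Z_j^2$ given $(Z_j)$, uniformly in $n$. Thus $S=\sum_jZ_j\zeta_j$.

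**Step 5: polynomial growth.** Suppose $n=o(b_n^{\alpha(r+1)})$. Lemma 4.1 and (7) give $\Phi_J(e_0)\le C(\sum_{j>J}j^{-2/\alpha})^{1/2}$, so $\|e_0\|=0$.

Fix $L$ and $\varepsilon>0$. By (7), the probability that for some $k$ at least $r+1$ of $|h_{1,k}|,\dots,|h_{L,k}|$ exceed $\varepsilon$ is $O(nb_n^{-\alpha(r+1)})=o(1)$. Off this event, every $z$ supported in $\{1,\dots,L\}$ satisfies
$$\Phi_{n,J}(z)\le\max_{|A|\le r}\Phi_{n,J}(z\mathbf 1_A)+\varepsilon|z|_1.$$
Let $n\to\infty$ and then $\varepsilon\to0$. The reverse inequality follows from monotonicity. ∎

## 5. Realizing a deterministic gauge

Let $\xi_1,\xi_2,\dots$ be i.i.d. with $P(\xi_i\le x)=\exp(-x^{-\alpha})$.

**Proposition 5.1.** Let $\|\cdot\|$ be any deterministic gauge on the coordinates $1,2,\dots$ with $\sup_i\|e_i\|<\infty$. There exist a mixing stationary S$\alpha$S sequence, integers $I=I(n)\to\infty$, and $b_n\to\infty$ with $b_n=n^{o(1)}$, with the following property. Under a suitable coupling for each $n$, both $M_n/b_n$ and $M_n^*/b_n$ equal
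$$I^{-1/\alpha}\|(\xi_1,\dots,\xi_I,0,\dots)\|+o_P(1).$$

The idea is to write the gauge as a maximum of linear forms and to use one periodic component for each coordinate. Congruence conditions let large jumps of different components coincide only in the combinations prescribed by these forms. A renewal factor makes the process mixing without destroying the coincidences.

*Proof.* By scaling, assume $\|e_i\|\le1$.

**Step 1: channels.** Let $A_I=\{i:\sqrt I\le i\le I\}$. The function $z\mapsto\|\,|z|\,\|$ is a seminorm on $\mathbb R^{A_I}$. Let $V_I\subset[-1,1]^{A_I}$ be a finite $1/I$-net, in $\ell^1$, of its dual ball. Then for all $z\in\mathbb R^{A_I}$,
$$\|\,|z|\,\|-|z|_\infty/I\le\max_{v\in V_I}\langle v,z\rangle\le\|\,|z|\,\|.\tag{9}$$

A *channel* is a pair $e=(I,v)$ with $v\in V_I$. Its *slots* are the pairs $(i,e)$ with $i\in A_I$. We call $i$ the *type* of the slot and $v_i$ its *weight*. Two slots $(i,e)$ and $(i',e')$ *clash* if
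$$i\ne i',\qquad e\ne e',\qquad\max(i,i')\le\min(i,i')^2.$$
Each type has finitely many slots, and each slot has finitely many clashes. Any two members of $A_I$ satisfy the third condition.

**Step 2: periodic functions.** Since $\alpha<2$, we can choose $J_i\ge1$ with
$$E\Big(\sum_{j>J_i}Z_j^2\Big)^{1/2}\le2^{-i}.\tag{10}$$
Assign distinct primes $p_c\equiv1\pmod4$ to the clashing pairs $c=\{(i,e),(i',e')\}$, so large that
$$\sum_cJ_iJ_{i'}/p_c<\infty.\tag{11}$$

Set $n_0=2$. For $i=1,2,\dots$ in turn, choose a new prime $q_i\equiv3\pmod4$ with $q_i\ge2^i(J_i^2+n_{i-1})$, and put
$$Q_{i,e}=q_i\prod_{c\ni(i,e)}p_c,\qquad P_i=\operatorname{lcm}_eQ_{i,e},\qquad n_i=(P_1\cdots P_i)^4+n_{i-1}^{4i}.$$
Slots of the same channel never clash. So for a fixed channel $e$, the moduli $Q_{i,e}$ are pairwise coprime.

Order the slots of each type. For $t\in\mathbb Z$, let $\varphi_i(t)$ be the weight of the first slot $(i,e)$ with $Q_{i,e}\mid t$, or $0$ if there is none. Then $\varphi_i$ has period $P_i$, satisfies $|\varphi_i|\le1$, and vanishes off $q_i\mathbb Z$.

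From now on, $I=I(n)$ is defined by $n_I\le n<n_{I+1}$.

**Step 3: the renewal factor.** Fix $\gamma\in(1,2/\alpha)$. Put $\beta_k=I(k)^{-\gamma}$ for $k\ge n_1$ and $\beta_k=1$ for $k<n_1$. Define
$$u_n=\prod_{k=1}^n\Big(\frac k{k+1}\Big)^{\beta_k}.$$
Kaluza's theorem [13] says that a bounded positive log-convex sequence with $u_0=1$ is a renewal sequence. It applies because $u_k/u_{k-1}$ is nondecreasing. Moreover,
$$(n+1)^{-1}\le u_n\le(n+1)^{-I^{-\gamma}}\to0,$$
since $\log n_I\ge4^I\log2$. So the renewal process is null recurrent.

Let $\mu$ and $w_n$ be as in (1). Since $(u_k)$ decreases, (1) gives $w_nu_n\le1$. Let $\mu_n$ be the normalized restriction of $\mu$ to $\{\max_{1\le t\le n}\omega_t=1\}$.

*Claim.* Let $T$ be the intersection of $\{1,\dots,n\}$ with a residue class modulo $Q\le n^{1/4}$, and let $r\le I$. With probability $1-o(1)$, uniformly in $T$ and $r$, independent samples $\omega^1,\dots,\omega^r$ from $\mu_n$ all equal 1 at some common point of $T$. Also $w_nu_n\to1$.

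The number of such points has mean $|T|w_n^{-r}$ and second moment $w_n^{-r}\sum_{s,t\in T}u_{|s-t|}^r$. By Cauchy–Schwarz, the probability that there is one is at least
$$\frac{(w_nu_n)^{-r}}H,\qquad H:=|T|^{-2}\sum_{s,t\in T}\Big(\frac{u_{|s-t|}}{u_n}\Big)^I.\tag{12}$$
Put $\eta=I(I-1)^{-\gamma}$, which tends to 0.

The pairs with $|s-t|<n_{I-1}$ form a fraction $O(n^{-1/2})$ of all pairs. Their summands are at most $n_{I-1}^I(n+1)^\eta\le n^{1/4}(n+1)^\eta$. So they contribute $o(1)$ to $H$.

Every other summand is at most $((n+1)/|s-t|)^\eta$. Since $n+1\le Q(|T|+1)$, Jensen's inequality bounds their contribution, for large $n$, by
$$\Big(|T|^{-2}\sum_{1\le a\ne b\le|T|}\Big(\frac{|T|+1}{|a-b|}\Big)^{1/2}\Big)^{2\eta}\le C^{2\eta}\to1.$$
Thus $H\le1+o(1)$, which proves the first assertion. Since (12) is at most 1, taking $r=1$ also gives $w_nu_n\to1$. The claim is proved.

It follows that for large $n$,
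$$\log(2n)/\log w_n\le2I^\gamma.\tag{13}$$
Set $b_n=(Iw_n)^{1/\alpha}$. Then $b_n\to\infty$, and $b_n=n^{o(1)}$ because $\beta_k\to0$.

**Step 4: the process.** Take the disjoint union over $i$ of the spaces $(\mathbb Z/P_i\mathbb Z)\times\{0,1\}^{\mathbb Z}$, each carrying the product of the uniform probability and $\mu$. Let $\Lambda$ be an S$\alpha$S random measure with this control measure. Define
$$X_t=\int f_t\,d\Lambda,\qquad f_t(i,g,\omega)=\varphi_i(t+g)\,\omega_t.$$
The $f_t$ are bounded, and their supports have measure at most $\sum_i1/q_i<\infty$. They are translates of $f_0$ under a measure-preserving map. So $X$ is well defined and stationary.

The supports of $f_0$ and $f_t$ overlap in measure at most $u_t\sum_i1/q_i\to0$. Hence, for any two finite linear combinations,
$$\int\Big|\sum_ka_kf_k+\sum_ka'_kf_{k+t}\Big|^\alpha\longrightarrow\int\Big|\sum_ka_kf_k\Big|^\alpha+\int\Big|\sum_ka'_kf_k\Big|^\alpha\qquad(t\to\infty).$$
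So the joint characteristic functions of distant blocks factorize in the limit, and $X$ is mixing.

For fixed $n$, the component of type $i$ on $\{1,\dots,n\}$, divided by $w_n^{1/\alpha}$, has the representation
$$\sum_j\varepsilon_{ij}Z_{ij}\,\varphi_i(t+g_{ij})\,\omega^{ij}_t.$$
Here $(Z_{ij})_j$ is a copy of $(Z_j)$, the $\varepsilon_{ij}$ are random signs, the $g_{ij}$ are uniform modulo $P_i$, and the $\omega^{ij}$ have law $\mu_n$. These objects are all independent. Put $\xi_i=Z_{i1}$, and call the term $(i,j)$ a *particle*.

**Step 5: negligible particles.** We discard three groups. After division by $w_n^{1/\alpha}$, each is $o_P(I^{1/\alpha})$ uniformly in $t\le n$.

*Types $i\ge I+2$.* For these, $n\le n_{i-1}$. By a union bound over $t$, their sum exceeds 1 in absolute value somewhere with probability at most $Cn\sum_{i\ge I+2}1/q_i\le C2^{-I}$.

*Particles with $i\le I+1$ and $j>J_i$.* Apply Lemma 4.1 with $p=1/w_n$, conditionally on the $Z_{ij}$. By (10) and (13), the expected maximum of their absolute sum is $O(I^{\gamma/2})=o(I^{1/\alpha})$.

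*Particles with $j\le J_i$, and with $i<\sqrt I$ or $i=I+1$.* Let $B_i$ be the event that the $g_{ij}$, $j\le J_i$, are not distinct modulo $q_i$. Then $P(B_i)\le2^{-i}$. Off $B_i$, at most one of these particles of type $i$ is nonzero at any time. So the group contributes at most
$$\sum_{i<\sqrt I}\xi_i+\xi_{I+1}+\sum_iJ_i\xi_i\mathbf 1_{B_i}.$$
The last sum is a.s. finite by Borel–Cantelli, and its law does not depend on $n$. For $\alpha/2<p<\min(\alpha,1)$, the first sum has $p$-th moment $O(\sqrt I)=o(I^{p/\alpha})$.

This last estimate also shows that $\|\xi\mathbf 1_{A_I}\|=\|(\xi_1,\dots,\xi_I,0,\dots)\|+o_P(I^{1/\alpha})$.

Let $\tilde X_t$ be the sum of the remaining particles, those with $i\in A_I$ and $j\le J_i$. It suffices to show that, with probability tending to 1,
$$\|\xi\mathbf 1_{A_I}\|-I^{-1}\max_{i\le I}\xi_i\ \le\ \max_{t\le n}\tilde X_t\ \le\ \max_{t\le n}|\tilde X_t|\ \le\ \|\xi\mathbf 1_{A_I}\|.\tag{14}$$

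**Step 6: proof of (14).** Say that a remaining particle $(i,j)$ is *active at $t$ in channel $e$* if $(i,e)$ is a slot and $Q_{i,e}\mid t+g_{ij}$.

Consider the event that no $B_i$ with $i\in A_I$ occurs, and that $g_{ij}\not\equiv g_{i'j'}\pmod{p_c}$ for every two remaining particles and every clash $c$ between slots of their types. Its probability tends to 1, by (11) and because $\min A_I\to\infty$. On this event, at every time $t$:

1. At most one particle of each type is active.
2. If particles of different types are active in channels $e$ and $e'$, then $e=e'$.

To verify the second property, note that otherwise the two slots would form a clash $c$. Then $p_c$ would divide both $t+g_{ij}$ and $t+g_{i'j'}$.

Thus all nonzero terms of $\tilde X_t$ take their weights from one channel $(I',v)$, with at most one term per type. By (9) for $I'$ and monotonicity,
$$|\tilde X_t|\le\sum_{i\in A_I\cap A_{I'}}|v_i|\,\xi_i\le\|\xi\mathbf 1_{A_I}\|.$$
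This is the upper bound.

For the lower bound, choose $e=(I,v)$ maximizing $\sum_{i\in A_I}v_i\varepsilon_{i1}\xi_i$. By the Chinese remainder theorem, the times at which all particles $(i,1)$, $i\in A_I$, are active in $e$ form one residue class. Its modulus is
$$\prod_{i\in A_I}Q_{i,e}\le P_1\cdots P_I\le n^{1/4}.$$
This class is independent of the $\omega^{ij}$. By the claim, with probability tending to 1 it contains some $t\in\{1,\dots,n\}$ with $\omega_t^{i1}=1$ for all $i\in A_I$.

At this time no other remaining particle is active, by property 1. Since $|A_I|\ge2$ for large $I$, no particle is active in another channel, by property 2. Hence $\tilde X_t=\sum_{i\in A_I}v_i\varepsilon_{i1}\xi_i$, and (9) gives the lower bound. ∎

## 6. Proof of Theorem B

Clearly (ii) implies (i). Theorem C, with $a_n$ so large that $S=0$, shows that (i) implies (iii).

Assume (iii). We show that one typical realization of the random gauge already produces the law $G$, and then apply Proposition 5.1.

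**Step 1: fixing a realization.** Let $f$ be continuous and nondecreasing on $[0,\infty]$, with real values. Let $(\xi_i)$ be independent of the gauge, and put
$$F_I=E\Big[f\big(\|(\chi,I^{-1/\alpha}\xi_1,\dots,I^{-1/\alpha}\xi_I,0,\dots)\|\big)\ \Big|\ \|\cdot\|\Big].$$
We claim that $F_I\to\int f\,dG$ a.s.

The variables $\xi_i^{-\alpha}$ are standard exponential. By Rényi's representation of exponential order statistics, the decreasing rearrangement of $(I^{-1/\alpha}\xi_i)_{i\le I}$ has the law of
$$Z_{j,I}=\Big(\sum_{l\le j}\frac I{I-l+1}(\Gamma_l-\Gamma_{l-1})\Big)^{-1/\alpha},\qquad j\le I,$$
where $\Gamma_0=0$. Put $Z_{j,I}=0$ for $j>I$. Then $Z_{j,I}\uparrow Z_j$ as $I\to\infty$. Exchangeability and monotone convergence give $EF_I\to\int f\,dG$.

Let $\mathcal G_I$ be the $\sigma$-field of events of the gauge that are invariant under permutations of $\{1,\dots,I\}$. The variable $F_I$ is $\mathcal G_I$-measurable. Conditioning on $\mathcal G_{I+1}$ averages it over the permutations of $\{1,\dots,I+1\}$. Since $Z_{j,I}\le Z_{j,I+1}$ for all $j$, monotonicity gives
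$$E[F_I\mid\mathcal G_{I+1}]\le F_{I+1}.$$
So $(F_I)$ is a bounded reverse supermartingale. It converges a.s. to a limit measurable with respect to $\bigcap_I\mathcal G_I$.

This $\sigma$-field is trivial, by the Hewitt–Savage argument. An invariant event is approximated by an event of finitely many coordinates. It is equally well approximated by a copy of that event on disjoint coordinates, and the two are independent by admissibility. The claim follows.

Apply the claim to a countable convergence-determining family of such functions $f$. We can then fix a deterministic realization of the gauge for which
$$\|(\chi,I^{-1/\alpha}\xi_1,\dots,I^{-1/\alpha}\xi_I,0,\dots)\|\Rightarrow G.\tag{15}$$

**Step 2: coordinate 0.** There are bounded weights $\lambda_i\ge0$ such that
$$I^{-1/\alpha}\sum_{i\le I}\lambda_i\xi_i\to\chi\quad\text{in probability}.\tag{16}$$

- For $\alpha<1$, take $\lambda_i=0$.
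- For $\alpha>1$, take $\lambda_i=(i^{1/\alpha}-(i-1)^{1/\alpha})/E\xi_1$. The largest normalized weight tends to 0, so the weak law for weighted averages applies.
- For $\alpha=1$, take $\lambda_i=1/\log(i+1)$ and use the weak law $\sum_{i\le I}\xi_i/(I\log I)\to1$. The indices $i\le I/\log^2I$ contribute $O_P(I/\log I)$. For the other indices, $\lambda_i\sim1/\log I$ uniformly.

Define a gauge on the coordinates $1,2,\dots$ by
$$\|z\|'=\Big\|\Big(\sum_i\lambda_iz_i,\ z_1,z_2,\dots\Big)\Big\|.$$
It is bounded on the unit vectors. By (15), (16) and the Lipschitz property in coordinate 0,
$$I^{-1/\alpha}\|(\xi_1,\dots,\xi_I,0,\dots)\|'\Rightarrow G.$$
Proposition 5.1, applied to $\|\cdot\|'$, gives a mixing stationary S$\alpha$S sequence for which both $M_n/b_n$ and $M_n^*/b_n$ converge to $G$ along the full sequence. ∎

**Remark.** Asymptotic independence of Gaussian and Poisson limits of Poisson functionals has been studied with related difference-operator methods by Bourguin and Peccati [4]. In Proposition 2.1 no approximation of the exceedances by a Poisson law is needed. Theorem B shows that the limit of the maximum can be far from any classical extreme value law.
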